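# Coherence and Purity of an Open Two-Component Condensate to All Orders in 1/N and at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Raman-coupled two-component Bose-Einstein condensate with phase noise and atom loss. For any nonzero noise and coupling, and any interaction strength and detuning, we prove that the normalized Bloch vector has an expansion in 1/N to all orders, uniformly in time. With loss, the remainder decays exponentially in time, although the atom number in the denominator tends to zero. The usual first- and second-order approximations miss the leading term of this expansion. We replace them by a linear closure whose extrapolated error falls as any prescribed power of its order, uniformly in N and in time. We also prove that the late-time coherence and purity are independent of the interaction for every atom number when the loss asymmetry is at most 1/2. This threshold is sharp.

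## I. INTRODUCTION

Two hyperfine states of a condensate, coupled by a two-photon transition, form a controllable bosonic Josephson junction [2]. In an experiment, collisions with thermal atoms randomize the relative phase and atoms leave the trap. Witthaut, Trimborn and Wimberger found that unequal losses can restore coherence, and identified the quasi-steady states of the mean-field equations [3]. Hao and Gu [1] added a detuned coupling. They observed numerically that the environment suppresses the effect of detuning and can enhance coherence and purity. They supported their first-order approximation by comparing it with the second-order one of Anglin and Vardi [4].

Such a comparison does not bound the error, and no general convergence criterion is known for these closures [5]. Rigorous mean-field estimates exist for closed systems [6], including expansions to all orders [7], and for Lindblad equations [8]. Their constants grow with time. Noise is known to extend the quantum-classical correspondence to times polynomial in the semiclassical parameter [9], and time-uniform estimates exist for classical diffusions with weak or stable interactions [10].

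Atom loss adds a further difficulty. Coherence and purity are normalized by an exponentially decaying atom number, so even a time-uniform absolute error bound eventually says nothing about them.

In this paper we control the normalized quantities directly, to all orders in 1/N, at all times, and at arbitrary interaction strength. We are not aware of an earlier result of this kind, even at leading order.

Section II sets up the model and its exact hierarchy. Section III proves the expansion. Section IV treats the late-time coherence and purity. Section V examines the two standard approximations and constructs a convergent one. Section VI is a summary.

## II. MODEL AND METHOD

We take the model of Ref. [1], with $\hbar=1$:
$$H=\omega_0L_z+qL_z^2+G\left(L_+e^{i\Delta t}+L_-e^{-i\Delta t}\right),$$
$$\dot\rho=-i[H,\rho]-\frac{\gamma_p}{2}\sum_{j=1,2}[n_j,[n_j,\rho]]+\sum_{j=1,2}\gamma_j\Big(a_j\rho a_j^\dagger-\tfrac12\{n_j,\rho\}\Big).\tag{1}$$
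Here $n_j=a_j^\dagger a_j$, $L_+=a_1^\dagger a_2$ and $L_z=(n_1-n_2)/2$. Unless stated otherwise, all $N$ atoms start in the same one-atom state. Put
$$\omega=\omega_0+\Delta,\quad \Omega=2G,\quad g=qN,\quad \epsilon=\frac1N,\quad \gamma=\frac{\gamma_1+\gamma_2}{2},\quad \beta=\frac{\gamma_2-\gamma_1}{2}.$$
In the notation of Ref. [1], $\gamma=T_1^{-1}$ and $\beta=f_a\gamma$. We work in the frame rotating with the laser, where $H=\omega L_z+\Omega L_x+qL_z^2$.

**Throughout we assume $\gamma_p>0$ and $G\ne0$.** By relabelling the modes and changing a phase we may take $\beta\ge0$ and $\Omega>0$. When $N$ varies, $g$ is held fixed.

With $\mathbf s=2\langle\mathbf L\rangle$ and $n=\langle n_1+n_2\rangle$, the normalized Bloch vector, coherence and purity are
$$\mathbf S_N=\mathbf s/n,\qquad \alpha=\sqrt{S_x^2+S_y^2},\qquad p=|\mathbf S_N|^2 .$$
The rotation of the frame does not affect $\alpha$ or $p$. Constants $C,c>0$ may depend on the parameters and on the indices $k,m$, but not on $N$, $t$ or the initial state.

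It is convenient to give each atom a third state $|0\rangle$, meaning "lost". Let $P_j=|j\rangle\langle j|$ and $\Pi=P_1+P_2$. Let $\boldsymbol\tau=(X,Y,Z)$ be the Pauli matrices on the range of $\Pi$, extended by zero. Define
$$h=\tfrac12(\omega Z+\Omega X),\quad \Gamma=\gamma_1P_1+\gamma_2P_2,\quad V=\tfrac g2Z\otimes Z,\quad J=\tfrac12\sum_iZ_i,$$
and the one-atom Lindblad generator $\ell\sigma=-i[h,\sigma]-\frac12\{\Gamma,\sigma\}+\mathrm{tr}(\Gamma\sigma)P_0$. Then Eq. (1) is equivalent to
$$\dot\varrho=\mathcal L\varrho=\sum_i\ell_i\varrho-\gamma_p[J,[J,\varrho]]-i\epsilon\sum_{i<l}[V_{il},\varrho],\qquad \varrho(0)=\sigma_0^{\otimes N}.\tag{2}$$

To see this, let $\rho_n$ be $\binom Nn$ times the block of $\varrho$ in which exactly the first $n$ atoms survive. In this block $J=L_z$, the noise terms of (1) and (2) agree, and $qL_z^2=\epsilon\sum V_{il}+qn/4$. The block is fed by
$$(n+1)\sum_j\gamma_j\langle j|\rho_{n+1}|j\rangle=\sum_j\gamma_ja_j\rho_{n+1}a_j^\dagger .$$
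So $\rho_n$ is the $n$-atom sector of $\rho$. In Eq. (2) we also allow mixed $\sigma_0=\Pi\sigma_0\Pi$.

Let $F_k=\Pi^{\otimes k}(\mathrm{tr}_{k+1,\dots,N}\,\varrho)\Pi^{\otimes k}$, regarded as an operator on $(\mathbb C^2)^{\otimes k}$. Then $F_1=(n+\mathbf s\cdot\boldsymbol\tau)/2N$, and $\mathrm{tr}F_k$ is the probability that $k$ given atoms all survive. Taking partial traces of Eq. (2) gives the exact hierarchy
$$\dot F_k=\mathcal A_kF_k+\epsilon\,\mathcal B_kF_k+(1-k\epsilon)\,\mathcal C_kF_{k+1},\tag{3}$$
where
$$\mathcal A_kF=\sum_{i\le k}\Big(-i[h_i,F]-\tfrac12\{\Gamma_i,F\}\Big)-\gamma_p[J,[J,F]],$$
$$\mathcal B_kF=-i\sum_{i<l\le k}[V_{il},F],\qquad \mathcal C_kF=-i\sum_{i\le k}\mathrm{tr}_{k+1}[V_{i,k+1},F].$$
In $\mathcal A_k$, the operator $J$ is summed over $k$ atoms.

Phase noise is a random rotation common to all atoms [11]. The natural large-$N$ candidate is therefore the Itô equation
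$$\begin{aligned}
dx&=-[(\omega+gz)y+(\gamma_p+\gamma)x]\,dt-\sqrt{2\gamma_p}\,y\,dW,\\
dy&=[(\omega+gz)x-\Omega z-(\gamma_p+\gamma)y]\,dt+\sqrt{2\gamma_p}\,x\,dW,\\
dz&=(\Omega y-\gamma z+\beta r)\,dt,\qquad dr=(-\gamma r+\beta z)\,dt,
\end{aligned}\tag{4}$$
started at $r=1$ and $(x,y,z)=\mathbf S_N(0)$. Deleting the $dW$ terms gives the first-order approximation of Ref. [1]. (The sign of $\beta$ printed there corresponds to exchanging the two loss rates.)

## III. DYNAMICS OF THE BLOCH VECTOR

**Theorem 1.** *Let $\gamma>0$. There are $N$-independent functions $\mathbf S^{(j)}(t)$ and a rate $\nu>0$, independent of $g$, with the following property. For every $m\ge1$ there are $C_m$ and $N_m$ such that*
$$\Big|\mathbf S_N(t)-\sum_{j<m}N^{-j}\,\mathbf S^{(j)}(t)\Big|\le C_m\,N^{-m}e^{-\nu t}\qquad(t\ge0,\ N\ge N_m).\tag{5}$$
*The leading term is $\mathbf S^{(0)}=\mathbb E(x_t,y_t,z_t)/\mathbb Er_t$. For $N\ge N_1$ one also has*
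$$|\mathbf S_N(t)-\mathbf S_*|\le Ce^{-\nu t},$$
*with $\mathbf S_*$ given by Eq. (7). If $\gamma=0$, Eq. (5) holds with $\nu=0$.*

Since $\alpha$ and $p$ are locally Lipschitz functions of $\mathbf S_N$, they are approximated with the same accuracy.

The proof first expands each $F_k$ with an error that grows in time. It then shows that at high levels $k$ this error in fact decays as fast as we wish. Finally it carries the decay down the hierarchy to $k=1$.

### A. The system without interaction

For $\beta>0$, let $\kappa\in(0,\beta)$ solve
$$\kappa^2+\frac{\Omega^2\kappa b}{b^2+\omega^2}=\beta^2,\qquad b=\kappa+\gamma_p.\tag{6}$$
The root is unique because $\kappa/b$ and $b^2/(b^2+\omega^2)$ both increase with $\kappa$. Set
$$\lambda=\gamma-\kappa,\qquad \mathbf S_*=\frac\kappa\beta\left(\frac{\Omega\omega}{b^2+\omega^2},\,-\frac{\Omega b}{b^2+\omega^2},\,1\right).\tag{7}$$
For $\beta=0$ put $\kappa=0$, $\lambda=\gamma$ and $\mathbf S_*=0$.

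Substitution in the averaged Eq. (4) with $g=0$ shows that $F_*=(1+\mathbf S_*\cdot\boldsymbol\tau)/2$ satisfies $\mathcal A_1F_*=-\lambda F_*$. This is the linear quasi-steady state of Ref. [3]. For $\beta>0$, Eq. (6) gives its coherence and purity as
$$\alpha_*^2=\frac{\kappa}{\kappa+\gamma_p}\Big(1-\frac{\kappa^2}{\beta^2}\Big),\qquad 1-p_*=\frac{\gamma_p}{\kappa+\gamma_p}\Big(1-\frac{\kappa^2}{\beta^2}\Big).\tag{8}$$
In particular $F_*$ is positive definite.

**Lemma 1.** *There are $\nu_0>0$ and a positive definite $w$ with $\mathcal A_1^\dagger w=-\lambda w$ such that*
$$\big\|e^{\lambda t}e^{t\mathcal A_1}F-\mathrm{tr}(wF)F_*\big\|_1\le Ce^{-\nu_0t}\|F\|_1 .$$

*Proof.* Write $\mathcal A_1F=\Theta F+F\Theta^\dagger+\frac{\gamma_p}2ZFZ$ with $\Theta=-ih-\Gamma/2-\gamma_p/4$. The Dyson series in the last term represents $e^{\mathcal A_1}$ with Kraus operators proportional to $e^\Theta Z(t_j)\cdots Z(t_1)$, $j\ge0$, where $Z(t)=e^{-t\Theta}Ze^{t\Theta}$.

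Since $Z'(0)=\Omega Y$, their span contains $e^\Theta$ times each of $1,Z,Y,ZY$. It is therefore the whole matrix algebra, and $e^{\mathcal A_1}$ maps nonzero positive matrices to positive definite ones.

For such a map, the Perron-Frobenius theorem [12] says that the spectral radius is an algebraically simple eigenvalue with positive definite left and right eigenvectors, and that all other eigenvalues have smaller modulus. The positive eigenvector $F_*$ has nonzero pairing with the left eigenvector, so it belongs to the leading eigenvalue. ∎

### B. The expansion at finite times

**Lemma 2.** *There are $N$-independent $F_{k,j}(t)$, and exponents $\Lambda_m\geq0$ independent of $k$, such that for all $N\ge k$*
$$F_k=\sum_{j<m}\epsilon^jF_{k,j}+\epsilon^mR_{k,m},\qquad \|R_{k,m}(t)\|_1\le Ce^{\Lambda_mt}.$$
*The leading term is $F_{k,0}=\mathbb E\big[\big(\tfrac12(r+xX+yY+zZ)\big)^{\otimes k}\big]$.*

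The proof combines a Lieb-Robinson-type estimate in the spirit of Ref. [6] with the generator expansion used for classical particles in Ref. [13].

*Proof.* Let $A_0$ be a $k$-atom operator with $\|A_0\|\le1$. Let $A$ be its average over all ordered $k$-tuples of distinct atoms, and put $A(t)=e^{t\mathcal L^\dagger}A$.

*Step 1: sensitivity to $j$ atoms.* For a set $I$ of atoms, let $\mathcal N_I$ be the space of operators $O$ with $\mathrm{tr}_iO=0$ for all $i\in I$. Define
$$d_j(t)=\sup\{|\mathrm{tr}A(t)O|:\ O\in\mathcal N_I,\ |I|=j,\ \|O\|_1\le1\}.$$
Then $d_0\le1$. Also $d_j(0)\le(k/N)^j$, because only tuples containing $I$ contribute.

Let $\mathcal L_I$ be $\mathcal L$ without the interactions that touch $I$. It generates trace-norm contractions. It preserves $\mathcal N_I$, because $\mathrm{tr}_i\ell_i=0$ and $\mathrm{tr}_i[J,O]=[J-Z_i/2,\mathrm{tr}_iO]$.

Take a removed pair $(i,l)$ with $i\in I$, and $O\in\mathcal N_I$. Split $O'=[V_{il},O]$ into
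$$O'-P_0^{(i)}\otimes\mathrm{tr}_iO'\qquad\text{and}\qquad P_0^{(i)}\otimes\mathrm{tr}_iO'.$$
The first part has zero partial trace over $i$, and the second has zero partial trace over $l$. Both have zero partial trace over each atom of $I\setminus\{i,l\}$. So each has $j$ vanishing partial traces if $l\notin I$, and $j-1$ if $l\in I$. Their trace norms sum to at most $3|g|\,\|O\|_1$.

There are at most $jN$ pairs of the first kind and $j^2$ of the second. Duhamel's formula gives
$$d_j(t)\le(k/N)^j+3|g|\int_0^t\big[j\,d_j+\epsilon j^2d_{j-1}\big]dt'.$$
By induction and Gronwall's inequality, $d_j(t)\le CN^{-j}e^{(3|g|+1)jt}$.

*Step 2: an exact differential equation.* On the compact convex set of $3\times3$ density matrices define $u(t,\sigma)=\mathrm{tr}[A(t)\sigma^{\otimes N}]$. For traceless $\eta_1,\dots,\eta_j$,
$$D^ju[\eta_1,\dots,\eta_j]=\frac{N!}{(N-j)!}\,\mathrm{tr}\big[A(t)\,\eta_1\otimes\cdots\otimes\eta_j\otimes\sigma^{\otimes(N-j)}\big],$$
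and derivatives of order above $N$ vanish. Step 1 therefore gives $\|u(t)\|_{C^j}\le Ce^{(3|g|+1)jt}$.

Decompose
$$-i[V,\sigma\otimes\sigma]=\chi\otimes\sigma+\sigma\otimes\chi+\chi_2,\qquad \chi=-\tfrac{ig}{2}\,\mathrm{tr}(Z\sigma)\,[Z,\sigma].$$
Both partial traces of $\chi_2$ vanish, so $\chi_2$ is a sum of products of traceless matrices. Let $\partial_\phi u=Du[-\frac i2[Z,\sigma]]$. Evaluating $\partial_tu=\mathrm{tr}[A(t)\mathcal L\sigma^{\otimes N}]$ gives exactly
$$\partial_tu=\mathcal Gu+\epsilon\mathcal Du,$$
$$\mathcal Gu=Du[\ell\sigma+\chi]+\gamma_p\partial_\phi^2u,\qquad \mathcal Du=\tfrac12D^2u[\chi_2]-Du[\chi].$$
The operators $\mathcal G$ and $\mathcal D$, and the initial value $u(0,\sigma)=\mathrm{tr}[A_0\sigma^{\otimes k}]$, do not depend on $N$.

*Step 3: iteration.* The operator $\mathcal G$ generates a diffusion $\sigma_t$ whose surviving block obeys Eq. (4). In the frame rotated by the angle $\sqrt{2\gamma_p}W_t$, this diffusion is a Lindblad equation with a self-consistent Hamiltonian, so it preserves density matrices.

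Its vector field in that frame is polynomial, with coefficients bounded uniformly in $W$. By Gronwall's inequality, the derivatives of the flow grow at most exponentially, uniformly over paths. Hence the Markov semigroup satisfies $\|\mathcal T_t\|_{C^j\to C^j}\le Ce^{\Lambda'_jt}$ for some $\Lambda_j'$.

Itô's formula gives
$$u(t)=\mathcal T_tu(0)+\epsilon\int_0^t\mathcal T_{t-t'}\mathcal Du(t')\,dt'.$$
Iterate this $m$ times. The terms of order below $m$ are independent of $N$. The remainder involves at most $2m$ derivatives of $u$, so it is bounded by $C\epsilon^me^{\Lambda_mt}$. None of the exponents involves $k$.

For $A_0$ supported on surviving atoms, $u(t,\sigma_0)=\mathrm{tr}[A_0F_k(t)]$. This proves the lemma. ∎

We have $R_{k,0}=F_k$ and $R_{k,m}=F_{k,m}+\epsilon R_{k,m+1}$. Insert the expansion into the integrated form of Eq. (3) and compare powers of $\epsilon$. For $m\ge1$ and $N>k$ this gives $R_{k,m}(0)=0$ and
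$$\dot R_{k,m}=\mathcal A_kR_{k,m}+\mathcal C_kR_{k+1,m}+\mathcal B_kR_{k,m-1}-k\,\mathcal C_kR_{k+1,m-1}.\tag{9}$$

### C. Decay at high levels of the hierarchy

**Lemma 3.** *Let $\gamma>0$. For every $m\ge0$ and $\mu>0$ there is a $K$ such that $\|R_{k,m}(t)\|_1\le Ce^{-\mu t}$ whenever $N\ge k\ge K$.*

*Proof for $m=0$.* If $\gamma_1>0$, then $\mathrm{tr}F_k\le e^{-k\gamma_1t}$. To include $\gamma_1=0$ we use a tilted weight, as in hypocoercivity [14].

Let $Q=\exp(\frac\delta2\sum_{i\le k}Y_i)$, with $\mathsf s=\sinh\delta>0$ and $\mathsf c=\cosh\delta\le2$. Then
$$Q^{\pm1}Z_iQ^{\mp1}=\mathsf cZ_i\pm i\mathsf sX_i,\qquad Q^{\pm1}X_iQ^{\mp1}=\mathsf cX_i\mp i\mathsf sZ_i.$$
With $J_x=\frac12\sum_{i\le k}X_i$, Eq. (3) gives
$$\frac d{dt}\mathrm{tr}[Q^2F_k]=\mathrm{tr}[QOQF_k]+(1-k\epsilon)\,g\,\mathsf s\sum_i\mathrm{tr}[QX_iZ_{k+1}QF_{k+1}],$$
$$O=\sum_i\big[\mathsf s(\omega X_i-\Omega Z_i)-\Gamma_i+\beta(\mathsf c-1)Z_i-\gamma_p\mathsf{cs}\,Y_i\big]+4\gamma_p\mathsf s^2J_x^2+\epsilon g\,\mathsf{cs}\sum_{i\ne l}X_iZ_l .$$

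Let $M=\sum_{i\le k}P_2^{(i)}$. We use three inequalities.

1. $J_x^2\le\frac k2(\frac k2+1)-(\frac k2-M)^2\le\frac k2+kM$.
2. For any $\eta>0$, each of $\pm X_i$, $\pm Y_i$ and $\pm X_iZ_l$ is at most $\eta+P_2^{(i)}/\eta$. This follows from Cauchy-Schwarz.
3. $\mathrm{tr}_{k+1}F_{k+1}\le F_k$.

With $B=|\omega|+2\gamma_p+2|g|$, they bound the derivative by $\mathrm{tr}[QO_1QF_k]$, where
$$O_1=-\mathsf s\Omega(k-2M)-\gamma_2M+\beta(\mathsf c-1)k+4\gamma_p\mathsf s^2\big(\tfrac k2+kM\big)+\mathsf sB\big(\eta k+M/\eta\big).$$

Choose $\eta=\Omega/2B$ and $\mathsf s^2=\gamma_2/(8\gamma_pk)$. The coefficient of $M$ is then $-\gamma_2/2+O(k^{-1/2})$, which is negative for large $k$. The other terms sum to
$$-\Omega\sqrt{\gamma_2k/(32\gamma_p)}+O(1),$$
which is below $-\mu$ for large $k$. Since $e^{-\delta k}\le Q^2\le e^{\delta k}$, we obtain $\|F_k\|_1=\mathrm{tr}F_k\le Ce^{-\mu t}$.

*From $m$ to $m+1$.* Put $\Lambda=\Lambda_{m+2}$, and apply the claim for $m$ with rate $\mu'=\Lambda+2\mu$. This is allowed because $\Lambda$ does not depend on $k$. Letting $N\to\infty$ gives the same bound for $F_{k,m}$. Hence
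$$\|R_{k,m+1}\|_1=N\|R_{k,m}-F_{k,m}\|_1\le CNe^{-\mu't}.$$
This is the required bound when $N\le N_*=\lceil ke^{(\Lambda+\mu)t}\rceil$.

For $N>N_*$, use $R_{k,m+1}=F_{k,m+1}+\epsilon R_{k,m+2}$. By Lemma 2, the values of $R_{k,m+1}(t)$ at $N$ and at $N_*$ differ by at most $Ce^{\Lambda t}/N_*\le Ce^{-\mu t}$. ∎

**Lemma 4.** *Let $\gamma>0$. Then $\mathbb Er_t\ge ce^{-\lambda t}$. There is also a $\theta_0>0$, independent of $g$, such that $\|e^{t\mathcal A_k}\|_{1\to1}\le Ce^{-(\lambda+\theta_0)t}$ for each $k\ge2$.*

*Proof.* Equation (4) gives $e^{-\gamma_2t}\le r_t\le1$. By Lemma 3 and the limit $N\to\infty$, there is a $K\ge3$ with
$$\mathbb Er_t^K\le Ce^{-(\gamma_2+1)t}\le Ce^{-t}\,\mathbb Er_t .$$
With $\theta=1/(K-1)$, Hölder's inequality yields
$$\mathbb Er_t^2\le(\mathbb Er_t)^{1-\theta}(\mathbb Er_t^K)^\theta\le Ce^{-\theta t}\,\mathbb Er_t .$$

The function $v=\mathrm{tr}[wF_{1,0}]$ is comparable to $\mathbb Er_t$. It satisfies
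$$|\dot v+\lambda v|=|\mathrm{tr}[w\,\mathcal C_1F_{2,0}]|\le C\,\mathbb Er_t^2\le Ce^{-\theta t}v.$$
So $e^{\lambda t}v$ stays between two positive constants. This proves the first claim, and also gives $\mathbb Er_t^2\le Ce^{-(\lambda+\theta)t}$.

Now take $g=0$ and $\sigma_0=\Pi/2$, and call the resulting exponent $\theta_0$. In this case $F_k=2^{-k}e^{t\mathcal A_k}(1)$ for every $N$. Since $e^{t\mathcal A_k}$ is completely positive,
$$\|e^{t\mathcal A_k}\|_{1\to1}=\|e^{t\mathcal A_k^\dagger}(1)\|\le\mathrm{tr}\,e^{t\mathcal A_k}(1)=2^k\,\mathbb Er_t^k\le2^k\,\mathbb Er_t^2 .\qquad∎$$

### D. The system with noise and dissipation

We now prove Theorem 1 for $\gamma>0$. Fix $\mu=\lambda+\theta_0/2$ and put
$$e_{k,m}=\sup_{t\ge0}e^{\mu t}\|R_{k,m}(t)\|_1 .$$
We claim that for each $k\ge2$ and $m\ge0$, this quantity is bounded uniformly for large $N$. For fixed $m$ and large $k$ this is Lemma 3, so we induct downward in $k$.

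For $m=0$, Duhamel's formula for Eq. (3) and Lemma 4 give
$$e_{k,0}\le C\,(1+\epsilon\,e_{k,0}+e_{k+1,0}).$$
Here we first take the suprema over a finite time interval. For large $N$ the middle term is absorbed on the left, and the interval can then be sent to infinity. For $m\ge1$, Eq. (9) gives
$$e_{k,m}\le C\,(e_{k+1,m}+e_{k,m-1}+e_{k+1,m-1}).$$
Induction on $m$ proves the claim.

At level $k=1$ we have $\mathcal B_1=0$. All source terms in Eqs. (3) and (9) then come from level 2, so they are $O(e^{-\mu t})$. Write $F^\perp=F-(\mathrm{tr}F)F_*$, and fix $0<\nu<\min(\nu_0,\theta_0/2)$. Lemma 1 and Duhamel's formula give
$$\|R_{1,m}\|_1\le Ce^{-\lambda t},\qquad \|R_{1,m}^\perp\|_1\le Ce^{-(\lambda+\nu)t}.$$
Letting $N\to\infty$ gives the same bounds for $F_{1,m}$.

Finally,
$$\mathbf S_N-\mathbf S_*=\frac{e^{\lambda t}\,\mathrm{tr}(\boldsymbol\tau F_1^\perp)}{e^{\lambda t}\,\mathrm{tr}F_1}.$$
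The numerator has an expansion in $\epsilon$ whose coefficients and remainders are $O(e^{-\nu t})$. The denominator has bounded coefficients and remainders. Its leading coefficient $e^{\lambda t}\mathbb Er_t$ is bounded below by Lemma 4. Dividing the two expansions proves Eq. (5) and the convergence to $\mathbf S_*$. ∎

The leading error cannot in general be better than $1/N$. Indeed, Eq. (9) gives $\dot S^{(1)}_y(0)=-g\,x_0z_0$.

### E. The system with noise only

Let $\gamma=0$. Equation (4) is then a diffusion on the unit sphere. We again denote its generator and semigroup by $\mathcal G$ and $\mathcal T_t$. Its drift preserves area.

Let $\mathcal Q_t(\mathbf b)=(N+1)\langle\mathbf b|\rho(t)|\mathbf b\rangle$, where $|\mathbf b\rangle$ is a spin coherent state. This Husimi function is a probability density for the normalized area measure, and $\int\mathbf b\,\mathcal Q_t=\frac N{N+2}\mathbf S_N$.

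For eigenstates of $L_z$ with eigenvalues $l,l'$,
$$\langle\mathbf b|l\rangle\langle l'|\mathbf b\rangle\propto(1+z)^{(N+l+l')/2}(1-z)^{(N-l-l')/2}e^{i(l-l')\phi}.$$
On this function $\partial_\phi$ acts as $i(l-l')$, and $Nz+(1-z^2)\partial_z$ acts as $l+l'$. The terms linear in $\mathbf L$ act as rigid rotations. Therefore, exactly,
$$\partial_t\mathcal Q=(\mathcal G+\epsilon\mathcal E)^*\mathcal Q,\qquad \mathcal Ef=-g\,\partial_z\big[(1-z^2)\partial_\phi f\big].$$
The operator $\mathcal E$ is smooth on the sphere, and $\mathcal Ef$ has zero mean.

The noise field $\partial_\phi$, its bracket with the drift, and one further bracket with $\partial_\phi$ give the three infinitesimal rotations. They span every tangent plane, so Hörmander's theorem [15] says that $\mathcal T_1$ has a smooth kernel. It is thus a compact contraction on $L^2$.

An eigenvalue of modulus one would give a smooth $f$ with $\mathcal Gf=i\xi f$ and $\xi$ real. Since $\mathrm{Re}\langle f,\mathcal Gf\rangle=-\gamma_p\|\partial_\phi f\|^2$, this $f$ depends on $z$ only. Then $\Omega yf'(z)=i\xi f(z)$ forces $f$ to be constant. Hence $\mathcal T_t$ decays exponentially on mean-zero functions in $L^2$, and by smoothing in every $C^j$.

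For $f=x,y,z$, define $f_0(t)=\mathcal T_tf$ and $f_{j+1}(t)=\int_0^t\mathcal T_{t-t'}\mathcal Ef_j(t')\,dt'$. All of these decay exponentially in every smooth norm. Duhamel's formula gives
$$\int\mathcal Q_tf-\sum_{j<m}\epsilon^j\int\mathcal Q_0f_j(t)=\epsilon^m\int_0^t\!dt'\!\int\mathcal Q_{t-t'}\,\mathcal Ef_{m-1}(t')=O(\epsilon^m),$$
uniformly in $t$.

The initial density is $\mathcal Q_0=(N+1)[(1+\mathbf b\cdot\mathbf b_0)/2]^N$. Laplace's method expands each $\int\mathcal Q_0f_j(t)$ in powers of $\epsilon$, with a remainder controlled by finitely many derivatives of $f_j(t)$. This gives Eq. (5) with $\nu=0$. ∎

## IV. COHERENCE AND PURITY

Let $\gamma>0$. By Theorem 1, the coherence and purity of the interacting many-body system converge, for large $N$, to exactly the values in Eq. (8). These values have no $1/N$ correction and do not depend on $g$.

This makes precise the suppression of the detuning effect seen in Ref. [1]. The detuning enters Eq. (6) only through the replacement $\Omega^2\to\Omega^2/(1+\omega^2/b^2)$, where $b\geq\gamma_p$. For the values $\omega\le0.1$ and $\gamma_p=2$ used there, $\Omega^2$ changes by at most $0.25\%$.

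The suppression does not persist at larger detuning. For $\beta>0$, Eq. (6) shows that $\kappa$ increases strictly with $|\omega|$ and tends to $\beta$. By Eq. (8), the late-time purity increases strictly with $|\omega|$ and tends to 1, while the coherence tends to 0.

The next result determines when the restriction to large $N$ can be dropped.

**Theorem 2.** *Let $\gamma>0$.*

*(a) If $\lambda<2\gamma_1$, then $\mathbf S_N(t)\to\mathbf S_*$ for every $N\ge1$, every $q$, and every $N$-atom initial state, entangled or not. The condition holds whenever $f_a\le1/2$.*

*(b) If $\lambda>2\gamma_1$, the convergence fails for $N=2$, large $|q|$, and some product initial state. For every $f_a>1/2$, this inequality holds once $G$ is large.*

*Proof.* (a) The hierarchy (3) holds for any symmetric initial state, and it gives $\mathrm{tr}F_2\le e^{-2\gamma_1t}$. By Lemma 1 and Duhamel's formula, $e^{\lambda t}F_1\to c_NF_*$ for some $c_N\ge0$.

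Since $0<\lambda<2\gamma_1$, both loss rates are positive. The one-atom sector $\rho_1(1)$ is therefore nonzero. By linearity and positivity, $NF_1(t)\ge e^{(t-1)\mathcal A_1}\rho_1(1)$ for $t\geq1$. Hence $c_N>0$, and $\mathbf S_N\to\mathbf S_*$.

If $0<f_a\le1/2$, then $2\gamma_1=2\gamma(1-f_a)\ge\gamma>\lambda$. If $f_a=0$, then $2\gamma_1=2\lambda>\lambda$.

(b) For $N=2$, the operator $F_2$ evolves on the symmetric subspace under $\mathcal A_2+q\mathcal K$, where $\mathcal K=-i[J^2,\cdot\,]$ is diagonalizable. By first-order perturbation theory in $1/q$, each eigenvalue of the compression of $\mathcal A_2$ to $\ker\mathcal K$ is a limit of eigenvalues of this generator.

The projector $E=|11\rangle\langle11|$ lies in $\ker\mathcal K$, and
$$\mathcal A_2E=-2\gamma_1E-i\Omega[J_x,E].$$
The last term lies in the range of $\mathcal K$, so $-2\gamma_1$ is an eigenvalue of the compression. For large $|q|$ the generator therefore has an eigenvalue with real part above $-\lambda$.

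Pure product states span the operators on the symmetric subspace, and $n\ge2\,\mathrm{tr}F_2$. So for one of these states, $\limsup t^{-1}\ln n>-\lambda$. On the other hand $\dot n/n=-\gamma+\beta S_z$, so convergence to $\mathbf S_*$ would imply $t^{-1}\ln n\to-\lambda$. This is a contradiction.

Finally, $\kappa\to0$ as $G\to\infty$. Thus $\lambda\to\gamma$, and $\gamma>2\gamma_1$ when $f_a>1/2$. ∎

The value $f_a=1/2$ used in Refs. [1,3] is thus the largest asymmetry for which the late-time state is universal for all other parameters.

## V. HIGHER-ORDER APPROXIMATIONS

### A. The first- and second-order approximations

Let $\alpha_{\rm I}$ be the coherence in the first-order approximation. Let $\alpha_{\rm II}$ be the coherence obtained by keeping the equations for the means and covariances of $(x,y,z,r)$ and discarding third cumulants. This is the large-$N$ form of the second-order closure [1,4], with the covariances involving the atom number retained. Let $\alpha^{(0)}$ be the true large-$N$ limit.

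**Proposition 3.** *For $\mathbf S_N(0)=(a,0,\sqrt{1-a^2})$ with $0<a\le1$, as $t\to0$,*
$$\alpha^{(0)}-\alpha_{\rm I}=-\tfrac13\,g\gamma_p\Omega a^2\,t^3+O(t^4),$$
$$\alpha^{(0)}-\alpha_{\rm II}=\tfrac1{15}\,g^2\gamma_p^2\Omega^2a^3\,t^6+O(t^7).$$
*Hence, for $g\neq0$, neither approximation becomes exact as $N\to\infty$, whatever the strengths of noise and loss.*

*Proof.* Let a tilde denote the deviation from the mean. Iterating Eq. (4) gives, in every $L^p$ with $p<\infty$,
$$\tilde x=-\gamma_pa(W_t^2-t)+O(t^{3/2}),\qquad \tilde y=\sqrt{2\gamma_p}\,aW_t+O(t^{3/2}),$$
$$\tilde z=\sqrt{2\gamma_p}\,a\Omega\int_0^tW_{t'}\,dt'+O(t^{5/2}),\qquad \tilde r=O(t^{5/2}).$$
Write $C_{yz}=\mathbb E\tilde y\tilde z$, $C_{xyz}=\mathbb E\tilde x\tilde y\tilde z$, and so on. Moments are smooth in $t$, so half-integer remainders improve to the next integer. Wick's theorem then gives
$$C_{yz}=\gamma_p\Omega a^2t^2+O(t^3),\qquad C_{xz}=O(t^3),$$
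$$C_{xyz}=-2\gamma_p^2\Omega a^3t^3+O(t^4),\qquad C_{xzz}=-\gamma_p^2\Omega^2a^3t^4+O(t^5),$$
$$C_{xxz},\,C_{yyz}=O(t^4),\qquad C_{yzz},\,C_{xzr},\,C_{yzr}=O(t^5).$$

The first-order equations omit $-gC_{yz}$ from the equation for $\mathbb Ex$, and $gC_{xz}$ from that for $\mathbb Ey$. Integration gives the first formula.

For the second, let $\delta$ denote the exact value minus the second-order one. The cumulant $C_{xyz}$ occurs only in the equations for $C_{xx}$ and $C_{yy}$. These two differences are therefore $O(t^4)$, and all others are $O(t^5)$. The relevant equations are
$$\delta\dot C_{yy}=2gC_{xyz}+O(t^4),\qquad \delta\dot C_{yz}=\Omega\,\delta C_{yy}+gC_{xzz}+O(t^5),\qquad \delta\dot C_{xz}=O(t^5).$$
They give $\delta C_{yz}=-\frac25g\gamma_p^2\Omega^2a^3t^5+O(t^6)$ and $\delta C_{xz}=O(t^6)$. Consequently $\delta\mathbb Ex=-g\int_0^t\delta C_{yz}\,dt'+O(t^7)$, while $\delta\mathbb Ey$ and $\delta\mathbb Er$ are $O(t^7)$. This gives the second formula. ∎

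These errors may be numerically small for particular parameters, as Ref. [1] suggests. They cannot be removed by adding atoms.

### B. A convergent closure

Replace $\epsilon$ by $1/K$ in Eq. (3), keeping $g$ fixed. The factor $1-k/K$ vanishes at $k=K$, so the hierarchy closes. The result is a linear system with $\sum_{k\le K}(k+1)^2=O(K^3)$ real unknowns. It preserves positivity, because it is the exact dynamics of $K$ atoms with $q=g/K$.

By Theorem 1, its error is $O(1/K)$ for all $N\ge K$ and all times. Richardson extrapolation, used for classical particle systems in Ref. [13], improves this to any order. Define
$$\mathbf S_N^{K,m}(t)=\sum_{j=1}^m\mathbf S_{jK}(t)\prod_{\substack{i=1\\ i\ne j}}^m\frac{K/N-1/i}{1/j-1/i}.$$

**Corollary 4.** *For every $m\ge1$, all $N\ge K\ge N_m$ and all $t\ge0$,*
$$|\mathbf S_N(t)-\mathbf S_N^{K,m}(t)|\le C\,K^{-m}e^{-\nu t}.$$

*Proof.* The formula is Lagrange interpolation in $\epsilon$ at the nodes $1/(jK)$, so it reproduces the polynomial in Eq. (5) exactly. Since $0\le K/N\le1$, its weights are bounded in terms of $m$ alone. Each remainder in Eq. (5) is at most $C_mK^{-m}e^{-\nu t}$. ∎

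Thus, for any $m$, an accuracy $\delta$ in coherence and purity at all times requires only $O(\delta^{-3/m})$ linear differential equations, independently of $N$.

## VI. SUMMARY

We have proved that the normalized Bloch vector of the open two-component condensate has an expansion in $1/N$ to all orders, valid at all times. The result covers every interaction strength, detuning and pair of loss rates, provided the noise and the Raman coupling are nonzero. With loss, the remainder decays exponentially in time.

Neither standard closure reproduces the leading term. A linear closure built from small systems converges uniformly in $N$ and in time. The late-time coherence and purity are given exactly by Eq. (8) for large $N$, and for every $N$ when $f_a\le1/2$. The value $1/2$ cannot be increased.

We have not estimated $C_m$ and $N_m$, which may be large when the interaction is strong or the environment is weak. The case without phase noise is not covered.
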